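\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Open Question}

\newcommand{\Nb}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Tipping Points in Higher Dimensions:\\ an Equal-Area Rule for Schelling Segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schelling's bounded neighbourhood model predicts the composition of a population from the fixed points of a curve $F$, which records how tolerance is distributed among its members. We show that his spatial model obeys a different law. The setting is the open, unperturbed model in any dimension $d\ge2$, with large neighbourhoods and an arbitrary distribution of individual tolerances. The outcome is governed by the global maximum of $\int_0^m(F(u)-u)\,du$, that is, by Maxwell's equal-area rule.

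When each colour has a single tolerance, we combine this rule with a comparison of nucleation costs and obtain the whole phase diagram, away from its thresholds, for all initial proportions and all $d\ge2$. This settles the regions left open by Barmpalias, Elwes and Lewis-Pye in dimensions two and three. For the incremental dynamic the same rule yields a tipping point at $\frac34$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Thomas Schelling gave two accounts of how individual preferences shape the make-up of a city \cite{S}. In the \emph{bounded neighbourhood} model everybody shares one neighbourhood, and people differ in how much of the other group they will accept. If a proportion $u$ of the residents are green, the response of the population is a new proportion $F(u)$. The stable fixed points of $F$ are the possible outcomes, and the unstable ones are the \emph{tipping points}. Granovetter \cite{Gr} made this picture the basis of a general theory of collective behaviour. In the \emph{spatial proximity} model, people live on a grid and each looks only at those nearby. Our subject is what remains of the first account once neighbourhoods overlap, as they do in the second.

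The rigorous study of the unperturbed spatial model began with Brandt, Immorlica, Kamath and Kleinberg \cite{BIKK}, who worked on a ring and posed the plane as a challenge. Barmpalias, Elwes and Lewis-Pye \cite{BEL1} then found tipping points on an open ring, in which green and red agents have intolerances $\tau_g$ and $\tau_r$ and the initial proportion of green agents is $\rho$. In \cite{BEL2} they turned to dimensions two and three, with $\rho=\frac12$ and updates made in stages. Below $\frac12$, they showed that little changes if both intolerances are less than $\frac14$. They also showed that the more tolerant colour takes over if the larger intolerance exceeds about $0.365$ (or $0.390$ when $d=3$) and the two are far enough apart. For equal intolerances near $\frac12$, exponentially large segregated regions were found in \cite{IKLZ}, and over wider intervals in \cite{OF1,OF2}. The threshold $\frac14$ had been predicted for that symmetric case by Durrett and Steif \cite{DS}. In all of these works, agents of the same colour have the same preferences.

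Here we allow an arbitrary distribution of preferences, as Schelling and Granovetter did, and work in every dimension $d\ge2$. We find that the stability of a fixed point of $F$ does not decide whether it survives. What matters is the signed area between the graph of $F$ and the diagonal.

Several ingredients have precedents. An equal-area rule is known for deterministic spatially coupled recursions in coding theory, under the name of threshold saturation \cite{YJNP}, with multidimensional versions in \cite{TTK,Ka}. Our Proposition \ref{prop:bump} is a statement of this kind. Selection between two stable states by the direction of a wave is familiar for rapidly stirred particle systems \cite{DN}. For irreversible growth with a single threshold on planar random geometric graphs, Falgas-Ravry and Sarkar \cite{FS} found the condition for a large outbreak to spread, which appears below as $\rho>2a-1$. They also described the start of an outbreak by a variational problem. The sets which we call fortresses are relatives of the cohesive sets of Morris \cite{Mo} and the stable structures of \cite{BEL2}.

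We now define the model. The \emph{city} is the torus $(\ZZ/n\ZZ)^d$, with distances measured in the supremum norm $|\cdot|$. The neighbourhood $\Nb(x)$ of a node $x$ consists of the $N=(2w+1)^d$ nodes within distance $w$ of it. The \emph{level} of a set $A$ at $x$ is
\[
\langle A\rangle(x):=\#(A\cap\Nb(x))/N,
\]
and the \emph{green level} is the level of the set of green nodes. Each node is given an initial colour and two intolerances $\tau_g,\tau_r\in[0,1]$, which apply to its green and its red occupants respectively. These data are independent and identically distributed across nodes. We call their joint law a \emph{scenario}, and write $\rho\in(0,1)$ for the probability of being initially green.

A green node is \emph{happy} if its green level is at least its $\tau_g$, and a red node is happy if its red level is at least its $\tau_r$. Following \cite{BEL1}, a node is \emph{hopeful} if it is unhappy but would be happy with the other colour, and we consider two dynamics.
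\begin{itemize}
\item Under the \emph{selective} dynamic, a uniformly random hopeful node changes colour at each step. The city has \emph{finished} when there are none. This is the dynamic in use unless we say otherwise.
\item Under the \emph{incremental} dynamic, a uniformly random unhappy node changes colour at each step.
\end{itemize}
Equivalently, each eligible node changes colour at rate $1$ in continuous time.

It is convenient to describe a node by its two \emph{thresholds}
\[
a:=\max(\tau_g,1-\tau_r),\qquad b:=\min(\tau_g,1-\tau_r).
\]
If its green level is $u$, the definitions give:
\begin{equation}\label{eq:rule}
\begin{array}{l}
\text{a red node is hopeful if $u>a$, and only if $u\ge a-1/N$;}\\
\text{a green node is hopeful if $u<b$, and only if $u\le b+1/N$.}
\end{array}
\end{equation}
Exchanging the colours replaces $(\rho,a,b)$ by $(1-\rho,1-b,1-a)$.

A scenario is \emph{regular} if the law of $b$ at an initially green node is stochastically dominated by the law of $a$ at an initially red node. This holds whenever colours are independent of intolerances. It also holds whenever the scenario is \emph{in equilibrium}, meaning that $b<\rho$ at green nodes and $a>\rho$ at red nodes, so that nobody would move in the bounded neighbourhood model.

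We write $n\gg w\gg0$ to mean that $w$ is large and that $n$ is large in terms of $w$. We say that a scenario
\begin{itemize}
\item \emph{settles in $[m,m']$} if, for every $\eps>0$ and all $n\gg w\gg0$, the green level at a random node of the finished city lies in $[m-\eps,m'+\eps]$ with probability at least $1-\eps$;
\item is \emph{static almost everywhere} if, in the same limit, the probability that a random node ever changes colour tends to $0$.
\end{itemize}
Settling at $1$ is \emph{green takeover almost everywhere}, and settling at $0$ is red takeover almost everywhere.

For a nondecreasing $F:[0,1]\to[0,1]$, put
\[
\Phi_F(m):=\int_0^m\big(F(u)-u\big)\,du .
\]
The least and greatest maximisers of $\Phi_F$ on $[0,1]$ are the \emph{Maxwell points} $M^-(F)$ and $M^+(F)$. Both are nondecreasing in $F$, since $F\le F'$ makes $\Phi_{F'}-\Phi_F$ nondecreasing. We apply them to the response of the population when red advances first and green second, and then to the reverse order. Writing ``green'' for the event of being initially green, define
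\begin{align*}
F^{\dn}(u)&:=\PP(\text{green and }b<u), & m^{\dn}&:=M^-(F^{\dn}),\\
F^{\dn\up}(u)&:=\PP\big(a<u,\text{ or green and }b<m^{\dn}\big), & m^{\dn\up}&:=M^-(F^{\dn\up}),\\
F^{\up}(u)&:=\PP(\text{green or }a\le u), & m^{\up}&:=M^+(F^{\up}),\\
F^{\up\dn}(u)&:=\PP\big(b\le u,\text{ and green or }a\le m^{\up}\big), & m^{\up\dn}&:=M^+(F^{\up\dn}).
\end{align*}

\begin{thm}[The equal-area rule]\label{thm:main}
Let $d\ge2$. Every regular scenario settles in $[m^{\dn\up},m^{\up\dn}]$. Moreover, for every $\eps>0$ and all $n\gg w\gg0$, with probability at least $1-\eps$ the green level at a random node never leaves $[m^{\dn}-\eps,m^{\up}+\eps]$. Both statements hold for every order in which hopeful nodes may be selected.
\end{thm}

The two ends of the interval often coincide. The first instance is Granovetter's model, in which each node has a single threshold and prefers green above it and red below it.

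\begin{coro}\label{cor:gran}
Let $d\ge2$, take a regular scenario with $\tau_g+\tau_r=1$ at every node, and let $F$ be the distribution function of $\tau_g$. If $\Phi_F$ has a unique maximiser $m$, then the scenario settles at $m$, whatever the value of $\rho$.
\end{coro}

For example, suppose that half of the nodes have threshold $0.2$ and half have threshold $0.8$. The bounded neighbourhood model has stable outcomes $0$, $\frac12$ and $1$, with tipping points between them. In space, even a city which starts $99\%$ red finishes half green. If $0.8$ is replaced by $0.7$, the same three outcomes are still stable in the bounded neighbourhood model, but in space green takes over from every $\rho$.

The second instance tests Schelling's equilibria directly.

\begin{coro}\label{cor:equil}
Let $d\ge2$ and take a scenario in equilibrium. Let $F$ be the distribution function of the variable equal to $b$ at green nodes and to $a$ at red nodes, so that $F(\rho)=\rho$. Suppose that $\Phi_F$ has a unique maximiser $m_0$ on $[0,\rho]$ and a unique maximiser $m_1$ on $[\rho,1]$.
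\begin{enumerate}
\item[(i)] If $m_0=\rho=m_1$, the scenario is static almost everywhere.
\item[(ii)] If $m_0=\rho<m_1$, it settles at $m_1$. If $m_0<\rho=m_1$, it settles at $m_0$.
\end{enumerate}
\end{coro}

If $m_0<\rho<m_1$, both colours are able to spread and there is a race. We resolve it for the model of \cite{BEL1,BEL2}, in which $\tau_g$ and $\tau_r$ are constants. When $\tau_g<\frac12<\tau_r$, Theorem \ref{thm:main} gives green takeover for every $\rho$, in agreement with those papers. The remaining case is that both intolerances lie on the same side of $\frac12$, which is to say $b<\frac12<a$.

\begin{thm}[The phase diagram]\label{thm:diagram}
Let $d\ge2$, and let the intolerances be constant, with $b<\frac12<a$. The following hold almost everywhere.
\begin{enumerate}
\item[(i)] If $a-b\ge\frac12$, then red takes over for $\rho<2b$, the scenario is static for $2b<\rho<2a-1$, and green takes over for $\rho>2a-1$.
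\item[(ii)] If $a-b<\frac12$, there is a single tipping point $\rho_c\in[2a-1,2b]$. Red takes over for $\rho<\rho_c$, and green takes over for $\rho>\rho_c$.
\end{enumerate}
\end{thm}

The value of $\rho_c$ is given by \eqref{eq:rhoc} below, in terms of a variational problem which does not involve $w$. The diagram differs substantially from that of the ring. For instance, $(\rho,\tau_g,\tau_r)=(0.1,0.04,0.46)$ is static when $d=1$ by \cite{BEL1}, whereas for $d\ge2$ the green minority takes over. At $\rho=\frac12$ the answer is explicit, and fills the gaps in the diagrams of \cite{BEL2}.

\begin{coro}\label{cor:half}
Let $d\ge2$ and $\rho=\frac12$, and let $\tau_g<\tau_r$ be constants different from $\frac12$. If $\tau_r<\frac14$ or $\tau_g>\frac34$, the scenario is static almost everywhere. If $\tau_r>\frac14$ and $\tau_g<\frac34$, green takes over almost everywhere.
\end{coro}

Under the incremental dynamic, nodes with $\tau_g+\tau_r>1$ may change colour indefinitely, so we look at a large time $t$ in the continuous-time process.

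\begin{thm}\label{thm:incr}
Let $d\ge2$. Suppose that $\tau_g+\tau_r\ge1$ at every node and that colours are independent of intolerances. Put $F(u):=\frac12\PP(a<u)+\frac12\PP(b<u)$. Under the incremental dynamic, for every $\eps>0$ and all $n\gg t\gg w\gg0$, the green level at a random node at time $t$ lies in $[M^-(F)-\eps,M^+(F)+\eps]$ with probability at least $1-\eps$.
\end{thm}

For constant $\tau_g,\tau_r>\frac12$, the local maxima of $\Phi_F$ are
\[
\Phi_F(0)=0,\qquad \Phi_F(\tfrac12)=\tfrac12(\tau_r-\tfrac34),\qquad \Phi_F(1)=\tfrac12(\tau_r-\tau_g).
\]
So the city becomes red, evenly mixed or green according as $\tau_r$, $\frac34$ or $\tau_g$ is strictly the smallest of the three. The value $\frac34$ was proposed in \cite{BEL1} as a tipping point for the run-time on the ring. For equal intolerances this dynamic is the threshold voter model, and coexistence above $\frac34$ is due to Durrett \cite{D92}.

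We do not treat parameters lying exactly on a threshold. These include $\tau_g=\tau_r=\frac12$, and also the incremental dynamic with $\frac12<\tau_g=\tau_r<\frac34$. One further case remains.

\begin{question}
For a general distribution of intolerances with $m^{\dn\up}<m^{\up\dn}$, where in this interval does the scenario settle?
\end{question}

\subsection{Interpreting the thresholds}

A \emph{fortress} is a finite set of nodes in which every member sees enough other members to stay green, whatever happens outside. A large fortress can afford a shortfall near its boundary if it has a surplus in its interior, and $\Phi_F$ measures that surplus. We show in Section \ref{sec:fort} that a typical region contains a fortress whose central level is as close as we like to $M^-(F)$, with a little to spare at every node.

This one fact is used in two ways. A fortress which is green from the outset limits the advance of red. A fortress which has become green can also move, because its margin is enough to turn a slightly translated fortress green. On a ring it would stop at the first atypical region, which is why the thresholds of \cite{BEL1} compare the frequencies of rare events. For $d\ge2$ it goes around such regions. The frequency of obstacles then drops out of the answer, and Theorem \ref{thm:main} follows in Section \ref{sec:main}.

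Rare events matter again when both colours can spread. The places from which a colour starts to spread have density about $e^{-IN}$ for some cost $I$. In Sections \ref{sec:sparks} and \ref{sec:race} we show that the colour with the smaller cost arrives first. Since these places are exponentially rare, our results concern cities which are very large compared with $w$.

\subsection{Arguing that the city finishes}

Give each node the weight $k=\lceil\tau_gN\rceil-\frac32$. Under the selective dynamic, a node which turns green has at least $k+\frac12$ other green nodes in its neighbourhood, and a node which turns red has at most $k-\frac12$. Take the number of pairs of distinct green nodes within distance $w$ of each other, and subtract the total weight of the green nodes. This bounded quantity increases by at least $\frac12$ at every step, so the city always finishes.

From now on, \emph{with high probability} means with probability tending to $1$ as $w\to\infty$, for all $n$ large enough in terms of $w$. Constants never depend on $w$ or $n$. By translation invariance we may study the node $0$ in place of a random node.

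\section{Fortresses: below the Maxwell point}\label{sec:fort}

We first work in $\RR^d$, with $w$ as the unit of length. Let $K:=2^{-d}\one_{[-1,1]^d}$, and write $(f,g):=\int fg$. If $f$ is bounded then $K*f$ is Lipschitz, and $\|K*f\|_2\le\|f\|_2$. As $K$ is symmetric and nonnegative, any nonnegative functions $\Delta_0,\Delta_1,\dots$ with sum $g$ satisfy
\begin{equation}\label{eq:half}
\sum_{j<k}(\Delta_k,K*\Delta_j)\le\tfrac12(g,K*g).
\end{equation}

\begin{prop}\label{prop:bump}
Let $F:\RR\to[0,1]$ be nondecreasing and constant on $(-\infty,0)$, and let $m<M^-(F)$. Then there are $\eta\in(0,\frac13)$, a continuous $G\le F$, and a Lipschitz $\psi:\RR^d\to[-1,1]$ equal to $-1$ outside a bounded set, such that $\psi(0)>m$ and
\[
K*G(\psi)\ge\psi+3\eta\quad\text{everywhere.}
\]
\end{prop}

\begin{proof}
If $m<0$, take $G=0$ and any suitable negative $\psi$. Otherwise fix $m'\in(m,M^-(F))$, and let $f_0$ be the value of $F$ on $(-\infty,0)$. Put
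\[
G(u):=\frac1\eta\int_{u-\eta}^uF,\qquad H(u):=G(u-3\eta).
\]
These functions are continuous and nondecreasing, and $f_0\le H\le G\le F$. Also $\Phi:=\Phi_H$ tends uniformly to $\Phi_F$ as $\eta\to0$. Let $M$ maximise $\Phi$. We may fix $\eta$ so small that $m+3\eta<m'$ and, for some $\gamma>0$,
\begin{equation}\label{eq:gap}
\Phi(M)-\Phi(y)\ge\gamma\quad\text{for all }y\in[0,m'].
\end{equation}
We have $H(M)=M$. This holds even if $M$ is $0$ or $1$, because $0\le H\le1$.

Let $Q$ be a large cube. Define functions $v_k$, all equal to $f_0$ outside $Q$, by setting $v_0=M$ and $v_{k+1}=H(K*v_k)$ on $Q$. Since $f_0\le M$ we have $v_1\le v_0$. Hence the $v_k$ decrease to a limit $v$, which satisfies $v=H(K*v)$ on $Q$. We shall show that $v>m'$ on most of $Q$, by estimating $\sum_k(\Delta_k,h_k)$ in two ways, where $\Delta_k:=v_k-v_{k+1}$ and $h_k:=K*v_k$.

For the upper estimate, let $\Gamma(u):=\int_0^uH$ and $\Gamma^*(y):=\max_{u\in[0,1]}(uy-\Gamma(u))$. When $y=H(u)$, this maximum is attained at $u$. At each point of $Q$ we therefore have
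\[
\Gamma^*(v_{k+1})=h_kv_{k+1}-\Gamma(h_k),\qquad \Gamma^*(v_k)\ge h_kv_k-\Gamma(h_k).
\]
Subtract and sum over $k$. Using $\Gamma^*(M)=M^2-\Gamma(M)$ and $\Gamma^*(v)\ge v^2-\Gamma(v)$, we obtain
\[
\sum_k\Delta_kh_k\le\Gamma^*(M)-\Gamma^*(v)\le\tfrac12(M^2-v^2)-\big(\Phi(M)-\Phi(v)\big)\quad\text{on }Q.
\]

For the lower estimate, let $g:=\sum_k\Delta_k=(M-v)\one_Q$. Let $\partial Q$ be the part of $Q$ within distance $1$ of its complement, so that $h_0=M$ on $Q\setminus\partial Q$. Since $h_k=h_0-\sum_{j<k}K*\Delta_j$, inequality \eqref{eq:half} gives
\[
\sum_k(\Delta_k,h_k)\ge(g,h_0)-\tfrac12(g,g)\ge\int_Q\tfrac12(M^2-v^2)-\operatorname{vol}(\partial Q).
\]

Together, the two estimates give $\int_Q(\Phi(M)-\Phi(v))\le\operatorname{vol}(\partial Q)$. The integrand is nonnegative. By \eqref{eq:gap}, the proportion of $Q$ on which $v\le m'$ therefore tends to $0$ as $Q$ grows. For large $Q$ it follows that $K*v>m+3\eta$ at some point of $Q$, which we translate to the origin.

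Finally, take a Lipschitz $\chi:\RR^d\to[-1,1]$ equal to $1$ on $Q$ and to $-1$ outside a bounded set, and put $\psi:=\min(K*v-3\eta,\chi)$. Then $\psi(0)>m$. Also $G(\psi)=v$ on $Q$, and $G(\psi)\ge f_0=v$ elsewhere. Thus $K*G(\psi)\ge K*v\ge\psi+3\eta$.
\end{proof}

We now return to the city. Suppose that the nodes carry independent, identically distributed \emph{labels} $\theta_x\in[0,1]\cup\{\pm\infty\}$. Put $F(u):=\PP(\theta_x<u)$, fix $m<M^-(F)$, and apply Proposition \ref{prop:bump}. Choose $R$ so that $\psi(y)=-1$ for $|y|\ge R-1$, and write $\psi_z(x):=\psi((x-z)/w)$.

\begin{defin}
The \emph{fortress of height $m$} at $z$ is the set
\[
S_z:=\{x:\ |x-z|\le Rw\text{ and }\theta_x<\psi_z(x)\}.
\]
It is \emph{sound} if $\langle S_z\rangle\ge\psi_z+\eta$ at every node.
\end{defin}

\begin{lem}\label{lem:sound}
For some $c>0$ and all large $w$, the fortress $S_z$ is sound with probability at least $1-e^{-cN}$.
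\end{lem}

\begin{proof}
Only nodes $x$ with $|x-z|\le(R-1)w$ need to be checked. At such a node, the expectation of $\langle S_z\rangle(x)$ is at least the average of $G(\psi_z)$ over $\Nb(x)$. Since $G(\psi)$ is uniformly continuous, this average is at least $\psi_z(x)+2\eta$ for large $w$. Now apply Hoeffding's inequality and a union bound.
\end{proof}

Call $z$ and $z'$ \emph{adjacent} if $|z-z'|=1$. Since $\psi$ is Lipschitz, for large $w$ we have
\begin{equation}\label{eq:slide}
\psi_{z'}\le\psi_z+\eta\quad\text{whenever $z$ and $z'$ are adjacent.}
\end{equation}

\section{Survival and Conquest: the equal-area rule}\label{sec:main}

A \emph{path} is a sequence of nodes, each adjacent to the next. The following lemma is where we need $d\ge2$. Its proof is deferred to Appendix \ref{app}.

\begin{lem}\label{lem:path}
Let $d\ge2$ and $c,R,s>0$, and put $\ell:=e^{sN/d}$. Suppose that each node is declared good or bad on the basis of the data within distance $Rw$ of it, and is bad with probability at most $e^{-cN}$. Then the following holds with high probability. Every node within distance $w^2$ of $0$ is good. Furthermore, for every $z$ with $|z|\le\ell$, some path of at most $\ell w^{2d+1}$ good nodes joins $0$ to a node within distance $w^2$ of $z$, while staying within distance $2\ell$ of $0$.
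\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Exchanging the colours turns $m^{\dn}$ and $m^{\dn\up}$ into $1-m^{\up}$ and $1-m^{\up\dn}$. So it is enough to prove the two lower bounds. All the events below concern the initial data, so the order of selection will play no part.

\medskip\noindent\textbf{Limiting the advance of red.} Fix $m_*<m^{\dn}$. Label each initially green node by its $b$, and each initially red node by $+\infty$. These labels have distribution function $F^{\dn}$. Let $S^*_y$ be the corresponding fortresses of height $m_*$, with profile $\psi^*$ and margin $\eta^*$.

If $S^*_y$ is sound, then none of its nodes ever changes colour. For the first such node $x$ to turn red would have green level at least $\psi^*_y(x)+\eta^*>b_x+1/N$, contrary to \eqref{eq:rule}. The green level at $y$ therefore always exceeds $m_*+\eta^*$. By Lemma \ref{lem:sound}, this proves the second assertion of the theorem.

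Call a node a \emph{seed} if it is initially green and has $b<m_*$. We have also shown that a seed $y$ stays green for ever if $S^*_y$ is sound.

\medskip\noindent\textbf{Moving a fortress.} Fix $m<m^{\dn\up}$. Now label each seed by $-\infty$, and each other node by its $a$. As $m_*$ increases to $m^{\dn}$, the distribution function of these labels tends uniformly to $F^{\dn\up}$. We may therefore fix $m_*$ so that its least Maxwell point exceeds $m$. Let $S_z$ be the corresponding fortresses of height $m$, with $\psi$, $\eta$ and $R$ as in Section \ref{sec:fort}.

Say that $z$ is \emph{good} if $S_z$ is sound and $S^*_y$ is sound for all $y$ with $|y-z|\le Rw$. In this case every seed in $S_z$ stays green for ever. By Lemma \ref{lem:sound}, Lemma \ref{lem:path} applies to this notion of goodness.

Say that $z$ is \emph{reached} if, in the finished city, the green level is everywhere at least $\psi_z+\eta$. We claim that
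\begin{equation}\label{eq:step}
\text{a good node adjacent to a reached node is reached.}
\end{equation}
Indeed, let $z'$ be good and adjacent to a reached node $z$. The seeds in $S_{z'}$ finish green. By \eqref{eq:slide}, any other $x\in S_{z'}$ has final green level at least $\psi_z(x)+\eta\ge\psi_{z'}(x)>a_x$. Such a node finishes green too, since otherwise it would be hopeful. So $S_{z'}$ finishes entirely green, and its soundness gives \eqref{eq:step}.

\medskip\noindent\textbf{Finding a place to start.} Fix a node $z$. We generate the data near $z$ in two steps. First give all nodes within distance $2w^2$ of $z$ independent \emph{provisional} data, drawn from the scenario. Then revise the nodes within distance $Rw$ of $z$ independently, as follows.
\begin{itemize}
\item A provisionally green node is replaced, with probability $1-\rho$, by a sample from the law of a red node.
\item A provisionally red node is replaced, with probability $\rho$, by a sample from the law of a green node. By regularity, we may couple this sample so that its $b$ is at most the provisional $a$.
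\end{itemize}
The revised data again have the law of the scenario, and we use them as the true data.

Call $z$ a \emph{source} if all nodes within distance $w^2$ of $z$ are good for the provisional data, and the nodes replaced are exactly the red members of the provisional $S_z$. For large $w$ this has probability at least
\[
\tfrac12\min(\rho,1-\rho)^{(2Rw+1)^d}\ge e^{-CN},
\]
where $C$ is a constant.

Suppose that $z$ is a source, and in this paragraph let all fortresses be the provisional ones. No provisionally green node has been altered, so the seeds in these fortresses still stay green for ever. Every node $x\in S_z$ is initially green in the true data. If it is not a seed, then its true $b$ is at most its provisional $a$, which is less than $\psi_z(x)$. As in the first part of the proof, no node of $S_z$ can be the first to turn red. So $z$ is reached. The proof of \eqref{eq:step} now applies to the provisional fortresses, because the only altered nodes lie in $S_z$ and finish green. Hence every node within distance $w^2$ of $z$ is reached.

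\medskip\noindent\textbf{Conclusion.} Take $s>C$ and $\ell:=e^{sN/d}$. Within distance $\ell$ of $0$ we can choose $e^{sN-o(N)}$ nodes which are pairwise more than $4w^2$ apart, and carry out the construction independently at each of them. With high probability one of them is a source. Lemma \ref{lem:path}, applied to the true data, then gives a path of good nodes from a reached node to $0$. By \eqref{eq:step}, $0$ is reached, so its final green level exceeds $\psi(0)>m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gran}]
Here $a=b=\tau_g$. So $F^{\up\dn}\le F\le F^{\dn\up}$ outside a countable set, and hence $m^{\up\dn}\le m\le m^{\dn\up}$. Now apply the two bounds of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equil}]
Outside a countable set, $F^{\dn}=\min(F,\rho)$ and $F^{\up}=\max(F,\rho)$. Hence $m^{\dn}=m_0$ and $m^{\up}=m_1$.

In case (i), with high probability the green level at $0$ stays within $\eps$ of $\rho$. Then $0$ can change colour only if the threshold relevant to its initial colour lies within $2\eps$ of $\rho$. The probability of this tends to $0$ with $\eps$.

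If $m_0=\rho<m_1$, then $F^{\dn\up}=F^{\up}$ outside a countable set, so that $m^{\dn\up}=m_1=m^{\up}$. The scenario therefore settles at $m_1$. The remaining case follows by exchanging the colours.
\end{proof}

Suppose now that the intolerances are constant. If $\rho>2b$, then $F^{\dn}=\rho\one_{\{u>b\}}$ has $m^{\dn}=\rho$, because $\rho(\rho-b)>\frac12\rho^2$. In that case $F^{\dn\up}$ is the function
\begin{equation}\label{eq:Fa}
F_a(u):=\rho+(1-\rho)\one_{\{u>a\}}.
\end{equation}
Comparing $(1-\rho)(1-a)$ with $\frac12(1-\rho)^2$, we find that $F_a$ has the unique Maxwell point $1$ if $\rho>2a-1$, and the unique Maxwell point $\rho$ if $\rho<2a-1$. By Theorem \ref{thm:main} and symmetry between the colours,
\begin{equation}\label{eq:easy}
\text{green takes over if }\rho>\max(2b,2a-1),\quad\text{and red if }\rho<\min(2b,2a-1).
\end{equation}
If $2b<\rho<2a-1$, Corollary \ref{cor:equil}(i) applies. This proves Theorem \ref{thm:diagram}(i). Lastly, if $a<\frac12$ then $F^{\dn\up}\ge\one_{\{u>a\}}$ gives $m^{\dn\up}=1$ for every $\rho$, as stated in the introduction.

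\section{Sparks and their Costs}\label{sec:sparks}

In this section and the next, the intolerances are constant. We ask how unusual a region must be for green to start spreading from it. The answer is expressed through threshold growth in the continuum, in the spirit of \cite{GG,FS}.

Write $D(p\|\rho):=p\log\frac p\rho+(1-p)\log\frac{1-p}{1-\rho}$. A \emph{profile} is a measurable $u:\RR^d\to[\rho,1]$ which equals $\rho$ outside a bounded set. Its \emph{cost} is
\[
\mathcal C(u):=2^{-d}\int D\big(u(y)\|\rho\big)\,dy .
\]

\begin{defin}
The \emph{growth of $u$ at threshold $a$} is the increasing sequence of open sets
\[
E_0:=\emptyset,\qquad E_{k+1}:=\{K*\max(u,\one_{E_k})>a\}.
\]
We call $u$ an \emph{$a$-spark} if $\bigcup_kE_k=\RR^d$. Let $I(\rho,a)$ be the infimum of the costs of all $a$-sparks, or $\infty$ if there are none.
\end{defin}

\begin{lem}\label{lem:core}
Let $A$ be a set of positive measure on which $\rho+(1-\rho)K*\one_A\ge a+\eta$, where $\eta>0$. If $\max(u,\one_{E_k})=1$ on $A$ for some $k$, then $u$ is an $a$-spark.
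\end{lem}

\begin{proof}
Since $K*\one_A$ is Lipschitz, there is a ball $B$ about $0$ such that $\rho+(1-\rho)K*\one_A>a$ on $A+B$. Applying this to translates of $A$ shows, by induction, that $E_{k+j}\supseteq A+jB$ for all $j\ge1$.
\end{proof}

\begin{lem}\label{lem:cost}
The function $I(\rho,a)$ is nondecreasing in $a$ and nonincreasing in $\rho$. It is zero if $a<\rho$, positive if $a>\rho$, and finite if $\rho>2a-1$. Moreover, for $0<\lambda<1$,
\begin{align}
I\big(\rho,\ \rho+\lambda(a-\rho)\big)&\le\lambda I(\rho,a),\label{eq:c1}\\
I\big(1-\lambda(1-\rho),\ 1-\lambda(1-a)\big)&\le\lambda I(\rho,a).\label{eq:c2}
\end{align}
\end{lem}

\begin{proof}
Let $u$ be an $a$-spark. Then $\rho+\lambda(u-\rho)$ and $1-\lambda(1-u)$ are sparks for the parameters on the left of \eqref{eq:c1} and \eqref{eq:c2} respectively, since by induction their growth contains that of $u$. Both have cost at most $\lambda\mathcal C(u)$, by the joint convexity of $D$. Monotonicity in $a$ is clear, and with \eqref{eq:c2} it gives monotonicity in $\rho$.

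If $a<\rho$, the constant profile is a spark. If $a>\rho$, any spark has $K*u>a$ somewhere, and so $\mathcal C(u)\ge D(a\|\rho)$ by Jensen's inequality. If $\rho>2a-1$, apply Proposition \ref{prop:bump} to the function $F_a$ of \eqref{eq:Fa}, with $m=a$. The bounded open set $A=\{\psi>a\}$ satisfies the hypothesis of Lemma \ref{lem:core}, so $\max(\rho,\one_A)$ is a spark.
\end{proof}

The next two lemmas connect $I$ with the initial configuration of the city. By a \emph{round of growth} in a box, we mean turning green all nodes of that box whose green level exceeds $a$.

\begin{lem}\label{lem:ignite}
Let $s>I(\rho,a)$ and $r>0$. There is $k$ such that, for large $w$, the following has probability at least $e^{-sN}$. After $k$ rounds of growth in the box $|x|\le(r+k)w$, every node with $|x|\le rw$ is green.
\end{lem}

\begin{proof}
Take an $a$-spark $u$ with $\mathcal C(u)<s$. Let $E^\eta_j$ be its growth at threshold $a+\eta$. By induction and monotone convergence, $E_j^\eta$ increases to $E_j$ as $\eta$ decreases to $0$. These sets are open, so $E^\eta_k\supseteq[-r,r]^d$ for some $k$ and some $\eta>0$.

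Choose a continuous profile $u'$, so close to $u$ in $L^1$ that $\mathcal C(u')<s$ and
\[
K*\max(u',\one_{E^\eta_j})>a+\eta/2\quad\text{on }E^\eta_{j+1},\text{ for all }j<k.
\]
The function $\max(u',\one_{E^\eta_j})$ is lower semicontinuous. It therefore has a continuous minorant $f_j$ with $K*f_j>a+\eta/4$ on $E^\eta_{j+1}\cap[-r-k,r+k]^d$.

Let $\mathbf Q$ be the law under which each node $x$ is independently green with probability $u'(x/w)$. Let $A_j$ consist of the initially green nodes together with the nodes of $wE^\eta_j$. Under $\mathbf Q$, the expectation of $\langle A_j\rangle(x)$ is at least $K*f_j(x/w)-o(1)$, uniformly in the box. By Hoeffding's inequality, with $\mathbf Q$-probability $1-o(1)$ we have $\langle A_j\rangle>a$ at all nodes of $wE^\eta_{j+1}$ in the box, for every $j<k$. Call this event $\mathcal E$. On $\mathcal E$, the first $j$ rounds turn green all nodes of $wE^\eta_j$ with $|x|\le(r+k-j)w$. Taking $j=k$ gives the desired conclusion.

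The relative entropy of $\mathbf Q$ with respect to $\PP$ is $h=N(\mathcal C(u')+o(1))$. The entropy inequality $\PP(\mathcal E)\ge\exp\big(-(h+\log2)/\mathbf Q(\mathcal E)\big)$ completes the proof.
\end{proof}

Call a set of nodes \emph{$w$-connected} if it is connected by steps of length at most $w$. A \emph{green cascade} is a $w$-connected set which can be ordered so that, at each of its nodes, the initially green nodes and the earlier nodes of the set together have level at least $a-1/N$.

\begin{lem}\label{lem:local}
Let $\eta>0$, $\rho<a-\eta$ and $0<s<I(\rho,a-\eta)$. There is $L\ge2$ such that, for large $w$, the probability that $0$ lies in a green cascade of diameter between $Lw$ and $3Lw$ is at most $e^{-sN}$.
\end{lem}

\begin{proof}
Fix $s'$ with $s<s'<I(\rho,a-\eta)$.

\medskip\noindent\textbf{Claim.} There is $V$ such that, for every profile $u$ with $\mathcal C(u)\le s'$, the sets $E_k$ of its growth at threshold $a-\eta/2$ all have volume at most $V$.

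\medskip\noindent\textbf{Proof of claim.} Put $\varphi:=u-\rho$. Pinsker's inequality gives $\|\varphi\|_2^2\le2^{d-1}s'$. Each $E_k$ is bounded, because $a-\eta/2>\rho$. On $E_{j+1}\setminus E_j$ we have
\[
a-\eta/2-\rho<K*\varphi+(1-\rho)K*\one_{E_j}.
\]
Integrate this, sum over $j<k$, and use \eqref{eq:half} and the Cauchy--Schwarz inequality:
\[
(a-\eta/2-\rho)\operatorname{vol}(E_k)\le\|\varphi\|_2\operatorname{vol}(E_k)^{1/2}+\tfrac12(1-\rho)(\one_{E_k},K*\one_{E_k}).
\]
Put $V:=2^{d+3}s'/\eta^2$ and $\mu:=a-3\eta/4-\rho$, and define
\[
\Psi(A):=\tfrac12(1-\rho)(\one_A,K*\one_A)-\mu\operatorname{vol}(A).
\]
If $\operatorname{vol}(E_k)>V$, the inequality above gives $\Psi(E_k)>0$.

In that case we strip away the poorly supported points. Put $A_0:=E_k$, and let $A_{j+1}$ be the part of $A_j$ on which $(1-\rho)K*\one_{A_j}\ge\mu$. Then
\[
\Psi(A_{j+1})-\Psi(A_j)\ge\int_{A_j\setminus A_{j+1}}\big(\mu-(1-\rho)K*\one_{A_j}\big)\ge0.
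\]
So $A:=\bigcap_jA_j$ has $\Psi(A)>0$, and hence positive measure. On $A$ we have $\rho+(1-\rho)K*\one_A\ge a-3\eta/4$. The growth of $u$ at threshold $a-\eta$ covers $E_k\supseteq A$ in $k$ steps. By Lemma \ref{lem:core}, $u$ is an $(a-\eta)$-spark. This contradicts $\mathcal C(u)<I(\rho,a-\eta)$, and proves the claim.

\medskip
Tile $\RR^d$ by half-open cubes of side $\delta\le1$, and let the \emph{cell} of a node $x$ be the cube containing $x/w$. We take $\delta$ small in terms of $\eta$ and $d$, and then $L\ge2$ with $L\delta^d>2V$. On each cell meeting $[-3L-2,3L+2]^d$, let $u$ be the larger of $\rho$ and the proportion of its nodes which are initially green. Elsewhere let $u=\rho$.

The number of possible values of this random profile is polynomial in $w$. By Chernoff's bound, each value $u$ has probability at most $\exp(-N\mathcal C(u)+o(N))$. So $\mathcal C(u)\le s'$ except with probability $e^{-sN}$.

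Suppose that $\mathcal C(u)\le s'$, and that $0$ lies in a green cascade $x_1,x_2,\dots$ of the stated diameter. We show by induction that the cell of $x_i$ lies in $E_i$, where the growth is at threshold $a-\eta/2$. The cells of $x_1,\dots,x_{i-1}$ lie in $E_{i-1}$. Hence, for every $y$ in the cell of $x_i$,
\[
K*\max(u,\one_{E_{i-1}})(y)\ge a-1/N-O(\delta)-o(1)>a-\eta/2 .
\]
Here the term $O(\delta)$ accounts for cells near the boundary of $\Nb(x_i)$, and its implied constant depends only on $d$. This completes the induction. A $w$-connected set of diameter at least $Lw$ meets at least $L/2$ cells. So some $E_k$ has volume at least $L\delta^d/2>V$, contrary to the claim.
\end{proof}

\section{The Race: between the thresholds $2a-1$ and $2b$}\label{sec:race}

Exchanging the colours shows that the cost of starting a red advance is $I(1-\rho,1-b)$. We now prove that a strict advantage in cost is decisive. As in \cite{BEL2,IKLZ}, the plan is to build a permanent green structure at $0$ before any distant red influence can arrive.

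\begin{prop}\label{prop:race}
Let $d\ge2$, $b<\min(\frac12,\rho)$ and $\rho>2a-1$. Suppose that
\[
I(\rho,a)<I(1-\rho,1-b-\zeta)
\]
for some $\zeta>0$. Then green takes over almost everywhere.
\end{prop}

\begin{proof}
Decreasing $\zeta$ preserves the hypothesis, so assume that $b+\zeta<\rho$. Choose constants
\[
I(\rho,a)<s_0<s<s'<s''<I(1-\rho,1-b-\zeta),
\]
and put $\ell:=e^{sN/d}$ and $\ell':=e^{s'N/d}$. Give each node a Poisson clock of rate $1$, and let it change colour whenever its clock rings while it is hopeful. We first study the \emph{restricted} process, in which the clocks at distance more than $\ell'$ from $0$ are ignored.

\medskip\noindent\textbf{Red advances stay small.} Apply Lemma \ref{lem:local} with the colours exchanged and with exponent $s''$. With high probability, no red cascade of diameter between $Lw$ and $3Lw$ meets the box $|x|\le\ell'$. Assume this from now on.

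Let $X$ be the set of initially green nodes which ever turn red, ordered by the time at which they first do so. By \eqref{eq:rule}, each $w$-connected component of each initial segment of $X$ is a red cascade. We use an observation of Aizenman and Lebowitz \cite{AL}: the first such component to reach diameter $Lw$ would have diameter at most $2Lw+2w\le3Lw$. Hence every component of $X$ has diameter less than $Lw$.

Call a node \emph{shaky} if its initial green level is at most $b+1/N$. The first node of each component of $X$ is shaky. Suppose that no shaky node lies within distance $(L+1)w$ of $y$. Then $\Nb(y)$ is disjoint from $X$, so the green level at $y$ never drops below its initial value. Thus $y$ never changes from green to red.

\medskip\noindent\textbf{A route for green.} Label the initially green nodes by $-\infty$ and the others by $a$. These labels have distribution function $F_a$, whose Maxwell point is $1$. Let $S_z$ be the corresponding fortresses of height $a$, with radius $Rw$. Notice that $z\in S_z$. Let $k$ be given by Lemma \ref{lem:ignite} for the exponent $s_0$ and $r=R$.

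Now call $z$ \emph{good} if $S_z$ is sound and no shaky node lies within distance $(R+k+L+1)w$ of $z$. Since $b<\rho$, Hoeffding's inequality and Lemma \ref{lem:sound} show that Lemma \ref{lem:path} applies.

Call $z$ a \emph{source} if the event of Lemma \ref{lem:ignite} occurs around $z$ and all nodes within distance $w^2$ of $z$ are good. Both conditions are increasing in the set of initially green nodes. By the Harris inequality, $z$ is a source with probability at least $\frac12e^{-s_0N}$. These events are independent at distances exceeding $4w^2$, and $s>s_0$. So with high probability there is a source $z$ with $|z|\le\ell$. By Lemma \ref{lem:path}, with high probability it is joined to every node within distance $w^2$ of $0$ by a path of at most $J:=\lceil2\ell w^{2d+1}\rceil$ good nodes, all within distance $2\ell$ of $0$.

\medskip\noindent\textbf{Green arrives.} Divide time into periods of length $N^2$. With high probability, every clock within distance $3\ell$ of $0$ rings in each of the first $k+J$ periods. No node within distance $(R+k)w$ of a good node ever changes from green to red. Each period therefore achieves at least one round of growth there, and $S_z$ is green after $k$ periods.

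Let $y$ and $y'$ be adjacent good nodes on one of our paths, and suppose that $S_y$ is green. By soundness and \eqref{eq:slide}, every red node of $S_{y'}$ is hopeful, and it remains so until it changes colour. So $S_{y'}$ is green one period later. At time $T:=N^2(k+J)$, then, every node within distance $w^2$ of $0$ is green.

\medskip\noindent\textbf{Removing the restriction.} Suppose that the true and restricted processes differ at one of these nodes at time $T$. Then there is a sequence of $j:=\lfloor\ell'/2w\rfloor$ clock rings, at increasing times before $T$, which ends at that node and has steps of length at most $w$. The probability of this is at most $(2w^2+1)^d(NT)^j/j!$. This tends to $0$, because $s'>s$ gives $j/(NT)\to\infty$.

\medskip\noindent\textbf{Green stays.} Give every node the label $b$. Since $b<\frac12$, the function $\one_{\{u>b\}}$ has Maxwell point $1$. The corresponding fortress of height $b$ at $0$ is a non-random set containing $0$, and it is sound by Lemma \ref{lem:sound}. With high probability it is entirely green at time $T$. By \eqref{eq:rule}, none of its nodes can then be the first to turn red. So $0$ finishes green.
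\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}(ii)]
Put $I_g(\rho):=I(\rho,a)$ and $I_r(\rho):=I(1-\rho,1-b)$. By Lemma \ref{lem:cost}, the first is nonincreasing and the second is nondecreasing. Define
\begin{equation}\label{eq:rhoc}
\rho_c:=\inf\{\rho\in(2a-1,2b):\ I_g(\rho)\le I_r(\rho)\},
\end{equation}
with $\rho_c:=2b$ if this set is empty.

Let $\rho>\rho_c$. By \eqref{eq:easy} we may assume that $\rho\le2b$. Every $\rho_0\in(\rho_c,\rho)$ satisfies $I_g(\rho_0)\le I_r(\rho_0)$. It follows that $\rho>b$, since $\rho_0<b$ would give $I_r(\rho_0)=0<I_g(\rho_0)$. Take $\rho_0$ so close to $\rho$ that $\lambda:=\rho_0/\rho$ satisfies $b/\lambda<\rho$. By \eqref{eq:c2},
\[
I_g(\rho)\le I_g(\rho_0)\le I_r(\rho_0)\le\lambda\,I(1-\rho,1-b/\lambda).
\]
By Lemma \ref{lem:cost}, the left side is finite and the right side is positive. Hence $I(\rho,a)<I(1-\rho,1-b/\lambda)$, and Proposition \ref{prop:race} gives green takeover.

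If $2a-1\le\rho<\rho_c$, then $I_r(\rho_0)<I_g(\rho_0)$ for every $\rho_0\in(\rho,\rho_c)$. The same argument with the colours exchanged gives red takeover. Smaller values of $\rho$ are covered by \eqref{eq:easy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
If $\tau_r<\frac14$ or $\tau_g>\frac34$, then $2b<\frac12<2a-1$, and Theorem \ref{thm:diagram}(i) applies. If $\tau_g<\frac12<\tau_r$, then $a<\frac12$, a case dealt with at the end of Section \ref{sec:main}.

In the remaining cases $b<\frac12<a<\frac34$. Also $a+b=1+\tau_g-\tau_r<1$, so we may choose $a'\in(a,1-b)$. By \eqref{eq:c1}, $I(\frac12,a)\le\lambda I(\frac12,a')$ for some $\lambda<1$. Since $I(\frac12,a)$ is finite and $I(\frac12,a')$ is positive, we get $I(\frac12,a)<I(\frac12,a')$. Now apply Proposition \ref{prop:race}.
\end{proof}

\section{Perpetual Turnover: the incremental dynamic}\label{sec:incr}

When nodes keep changing colour, a fortress has to be renewed as time passes. We combine Proposition \ref{prop:bump} with a comparison to oriented percolation, the method used in \cite{D92,DN}. Two standard facts are needed.
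\begin{itemize}
\item For every $\Delta$ and every $p<1$ there is $p'<1$ with the following property. Any family of events of probability at least $p'$, with a dependency graph of degree at most $\Delta$, stochastically dominates a family of independent events of probability $p$ \cite{LSS}.
\item In oriented site percolation in the plane, the probability that the cluster of a site is infinite tends to $1$ with the density. Almost surely on this event, the size of the $j$th generation of the cluster tends to infinity with $j$ \cite{D84}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:incr}]
By symmetry it is enough to prove the lower bound. Here $a=\tau_g$ and $b=1-\tau_r$. So a red node is unhappy when its green level exceeds $b$, and a green node is unhappy when its green level is less than $a$.

Give each node independent Poisson processes of \emph{green marks} and \emph{red marks}, each of rate $1$, on the whole real line. At a mark at a positive time, the node takes the colour of the mark if it is unhappy. We work on $\ZZ^d$. For given $t$ the argument uses only a bounded region, and so applies to all large tori.

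Fix $m<M^-(F)$, and take $\psi$, $\eta$ and $R$ as in Section \ref{sec:fort}. Choose $T$ with $e^{-T}<\eta/4$. Let $S_z(t)$ be the set of nodes $x$ for which one of the following holds:
\begin{itemize}
\item $a_x<\psi_z(x)$, and $x$ has a green mark in $(t-T,t]$;
\item $b_x<\psi_z(x)$, and $x$ has marks in $(t-T,t]$, of which the last is green.
\end{itemize}
If $t\ge T$ and the green level is at least $\psi_z$ throughout $[t-T,t)$, then $S_z(t)$ is entirely green at time $t$. The same conclusion holds for $t<T$ if the green level is at least $\psi_z$ throughout $[0,t)$ and all nodes within distance $Rw$ of $z$ are initially green.

We restrict $z$ to the grid $\lfloor\delta w\rfloor\ZZ^d$, where $\delta$ is so small that $|\psi_z-\psi_{z'}|\le\eta$ for neighbouring grid points. Call $(z,j)$ \emph{open} if $\langle S_z(t)\rangle\ge\psi_z+\eta$ for all $t\in[jT,(j+1)T]$. Call it \emph{occupied} if the green level satisfies the same inequality. Induction over the successive marks near $z$ shows that an open $(z,j)$ is occupied in each of two cases:
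\begin{itemize}
\item $j\ge1$, and $(z',j-1)$ is occupied, where $z'$ is $z$ or a neighbouring grid point;
\item $j=0$, and all nodes within distance $Rw$ of $z$ are initially green.
\end{itemize}

A node $x$ belongs to $S_z(t)$ throughout a given time interval of length $\eta/16$ with probability at least $F(\psi_z(x))-e^{-T}-\eta/4$. These events are independent for different nodes. Cover $[jT,(j+1)T]$ by a bounded number of such intervals, and argue as in Lemma \ref{lem:sound}. We find that $(z,j)$ is open with probability at least $1-e^{-cN}$, for some $c>0$.

The intolerances do not change with time, so we deal with them first. Call $z$ \emph{reliable} if, conditionally on the intolerances, $(z,0)$ is open with probability at least $1-e^{-cN/2}$. The same bound then holds for every $(z,j)$. By Markov's inequality, $z$ is reliable with probability at least $1-e^{-cN/2}$. Reliability has a bounded range of dependence on the grid. Since $d\ge2$, the two facts above show that, with high probability, there is an infinite self-avoiding path $z_0=0,z_1,z_2,\dots$ of reliable grid points.

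Condition on the intolerances, and fix such a path. The events that $(z_i,j)$ is open have a dependency graph of bounded degree, and are independent of the initial colours. Starting from $(z_0,\lfloor t/T\rfloor)$, explore open pairs backwards in time, stepping from $(z_i,j)$ to $(z_i,j-1)$ or $(z_{i+1},j-1)$. By the two facts again, the following holds for all large $w$. For every $k$ and all sufficiently large $t$, the exploration reaches at least $k$ open pairs $(z_i,0)$ with probability at least $1-\eps/3$.

A fixed proportion of these $z_i$ have disjoint boxes of radius $Rw$. If $k$ is large in terms of $w$, then one of these boxes is initially all green with probability at least $1-\eps/3$. In that case $(0,\lfloor t/T\rfloor)$ is occupied, and so the green level at $0$ at time $t$ exceeds $\psi(0)>m$.
\end{proof}

\appendix
\section{Deferred proof from Section \ref{sec:main}}\label{app}

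In this appendix, \emph{connected} refers to the usual nearest-neighbour graph on $\ZZ^d$. The \emph{exterior} of a finite connected set $C$ is the infinite component of its complement. The \emph{outer boundary} $\partial C$ consists of the nodes of the exterior which have a nearest neighbour in $C$. For $d\ge2$, any two nodes of $\partial C$ are joined by a path within $\partial C$, where diagonal steps are allowed, as they are in our paths \cite{DP,Ti}.

\begin{proof}[Proof of Lemma \ref{lem:path}]
The first assertion follows from a union bound. Regard the box $|x|\le3\ell$ as part of $\ZZ^d$, and call the connected components of its bad nodes \emph{clusters}.

Suppose that some cluster has diameter at least $w^2/2$. Take a nearest-neighbour walk in it which realises this distance, starting from $y_1$. Let $y_{i+1}$ be the node which follows the last visit of the walk to the box of radius $2Rw$ about $y_i$. For large $w$ this produces $k:=\lfloor w/10R\rfloor$ bad nodes. They are pairwise more than $2Rw$ apart, and consecutive ones are at most $2Rw+1$ apart. The probability that such a sequence exists is at most
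\[
(7\ell)^d\big((4Rw+3)^de^{-cN}\big)^k,
\]
which tends to $0$. So we may assume that all clusters have diameter less than $w^2/2$. By the first assertion, $0$ then lies in the exterior of every cluster.

Given $z$, follow a shortest nearest-neighbour walk $\gamma$ from $0$ to $z$. Whenever the next node belongs to a cluster $C$, the current node lies in $\partial C$. If $z$ is not in the exterior of $C$, we are within distance $w^2$ of $z$, and we stop. Otherwise $\gamma$ eventually enters the exterior of $C$ for the last time, and it does so at a node of $\partial C$. We travel to that node within $\partial C$, and continue along $\gamma$.

The set $C\cup\partial C$ is connected and disjoint from all other clusters. Hence we remain in the exterior of every cluster throughout, which justifies the description above. All the nodes visited are good and lie within distance $w^2$ of $\gamma$. After erasing loops, the path has at most $(d\ell+1)(2w^2+1)^d\le\ell w^{2d+1}$ nodes.
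\end{proof}

\end{document}
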